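\documentclass[prd,aps,nofootinbib,notitlepage]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Eqref}[1]{Eq.~\eqref{#1}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\eps}{\boldsymbol{\epsilon}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Maximal Quantum Reflection off the Laser-Driven Quantum Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We maximize the quantum reflection of photons over all laser fields of a given power $P$. For pump frequency $\Omega$ and probe frequency $\omega$, the probability of elastic back-reflection obeys $R\le(14\alpha^2P/45m^4)^2\omega^3\Omega$, whatever the number, focusing and polarization of the beams. The constant is optimal, being approached by weakly focused counter-propagating Gaussian beams as $\omega\to\Omega$. We also find the exact supremum for $\omega=\Omega$, and bounds for arbitrary scattering angles and pulse shapes.
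\end{abstract}


\maketitle

\section{Introduction}

In quantum electrodynamics (QED), virtual electron-positron pairs make the vacuum respond nonlinearly to electromagnetic fields \cite{HE}. The consequences include light-by-light scattering, vacuum birefringence and four-wave mixing; see \cite{review} for a review. For laser fields these effects still await detection. A recent direct search limits the low-energy cross section to $7\times10^4$ times the QED value \cite{Matheron}.

Gies, Karbstein and Seegert \cite{GKS} pointed out that an inhomogeneous strong field (``pump'') also reflects photons (``probe''). They computed the reflection coefficient $R$ of a static, one-dimensional magnetic field and estimated $R\approx10^{-18}$ for a petawatt pump. They also anticipated large gains from shaping the pump so as to exploit constructive interference.

The calculation has since been extended to time-dependent model fields \cite{GKS2}. The signal can now be evaluated for any prescribed slowly varying field \cite{KS1,KS2}, including exact solutions of Maxwell's equations \cite{Blinne}. The search for the best field has proceeded within families of configurations with a few parameters. The work closest to ours is that of Valialshchikov {\it et al.}\ \cite{VKSZ}, who optimized back-reflection numerically for multi-beam collisions and for dipole waves, which give the largest focal field at fixed power \cite{dipole}. Such searches cannot tell how much a configuration outside the family would gain. To our knowledge, no bound valid for all pump fields has been given.

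Here we optimize over all solutions of the free Maxwell equations at once, for the pump, the probe and the detected mode. If the pump has frequency $\Omega$ and total power $P$, and the probe has frequency $\omega$, we show that
\begin{equation}
 R\le\kappa^2\eta^2\,,\qquad \eta\equiv\xi\,\omega^{3/2}\Omega^{1/2}P\,,\qquad \xi\equiv\frac{2\alpha^2}{45m^4}\,, \label{eq:main}
\end{equation}
where $m$ is the electron mass and $\kappa$ is a pure number. We obtain $\kappa=7$ for elastic back-reflection with $\omega\neq\Omega$. For $\omega=\Omega$, where phase conjugation contributes as well, we obtain $\kappa=14$ at all scattering angles. Neither constant can be lowered. The cases treated are listed in Table~\ref{tab}.

The fields that approach the limit are familiar. They realize Bragg scattering \cite{Bragg} and four-wave mixing \cite{FWM} in a collinear geometry, and similar arrangements appear in recent cavity proposals \cite{Arakcheev,Mehdi}. What is new is the proof that no other field does better. Its main tool is a sharp inequality for the quartic integral of a monochromatic Maxwell field. The scalar analogue is due to Foschi \cite{Foschi}, from whom we borrow the reduction to circles on the sphere of directions and the idea of distributing the integrand over different pairings of the four waves. In the paraxial theory, Gaussians are known to be extremal \cite{paraxial}.

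Section~\ref{sec:qref} expresses $R$ through a bilinear form for general pump and probe fields. This form is bounded in Sect.~\ref{sec:bounds}. In Sect.~\ref{sec:results} we construct the optimal fields and insert laser parameters, and Sect.~\ref{sec:concl} concludes. The quartic inequality is proved in the Appendix.

\section{Quantum Reflection} \label{sec:qref}

We use Heaviside-Lorentz units with $c=\hbar=1$. For frequencies far below $m$ and fields far below $m^2/e$, the leading interaction is \cite{HE}
\begin{equation}
 {\cal L}=\xi\bigl[(\vec E^2-\vec B^2)^2+7(\vec E\cdot\vec B)^2\bigr]=\frac{\xi}{4}\,[\vec F^2,\vec F^2]\,, \label{eq:L}
\end{equation}
where $\vec F=\vec E+i\vec B$ and, for complex numbers $w,w'$,
\begin{equation}
 [w,w']\equiv4\Re w\Re w'+7\Im w\Im w'=\tfrac12\Re\bigl(11\,w\bar w'-3\,ww'\bigr)\,. \label{eq:bracket}
\end{equation}
A bar denotes complex conjugation, and the dot product involves no conjugation. As in \cite{GKS,VKSZ}, the signal amplitude is computed to first order in ${\cal L}$. Our bounds involve no further approximation.

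A free field of frequency $\omega$ and finite power can be written as $\vec F=\vec U\ee^{-i\omega t}+\vec V\ee^{i\omega t}$ with
\begin{equation}
 \vec U(\vec r)=\frac{\omega}{\sqrt2\,\pi}\int_{\vec n}u(\vec n)\,\eps(\vec n)\,\ee^{i\omega\vec n\cdot\vec r}\,,\qquad
 \vec V(\vec r)=\frac{\omega}{\sqrt2\,\pi}\int_{\vec n}v(\vec n)\,\eps(\vec n)\,\ee^{-i\omega\vec n\cdot\vec r}\,. \label{eq:UV}
\end{equation}
Here $\int_{\vec n}$ is the solid-angle integral over propagation directions, and $\eps$ is a unit vector with $i\vec n\times\eps=\eps$. The two helicity amplitudes $u$ and $\bar v$ are arbitrary square-integrable functions. Evaluating the far field by stationary phase shows that $\rho=|u|^2+|v|^2$ is the power per solid angle. These fields therefore form a real Hilbert space, with scalar product $(\vec F,\vec F')=\Re\int_{\vec n}(u\bar u'+v\bar v')$, in which $\|\vec F\|^2$ is the total power. Unit photon flux means $\|\vec F\|^2=\omega$. In the derivations we take the amplitudes to be smooth; the bounds extend to all amplitudes by density.

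Let $\Lambda[\vec F]=\int\dd^3r\,\langle{\cal L}\rangle$, where $\langle\cdot\rangle$ is the time average. For a pump $\vec p$, we write the term of $\Lambda[\vec p+\vec f]$ that is quadratic in $\vec f$ as $T(\vec f,\vec f)$, with $T$ real, symmetric and bilinear. Up to normalization, $T$ is the on-shell photon polarization tensor in the pump field.

The amplitude for emission into a given mode is, up to a constant phase, the overlap of the induced current with the conjugate mode function \cite{KS2}. The real field $\vec b$ that carries one photon in this mode is the sum of the mode function and its conjugate. The real part of the overlap is thus half the variation of the action along $\vec b$. Its part linear in the probe $\vec a$ is $T(\vec a,\vec b)$. Hence the number of detected photons per probe photon is given by
\begin{equation}
 \sqrt R=\sup_{\vec b\in{\cal D}}T(\vec a,\vec b)\,,\qquad \|\vec a\|^2=\|\vec b\|^2=\omega\,, \label{eq:R}
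\end{equation}
where ${\cal D}$ is the space of modes accepted by the detector. We require these modes to be orthogonal to the probe mode. This holds for any detector that covers only directions not occupied by the probe.

As a check of the normalization, take a static field $B({\rm x})\vec e_{\rm z}$ and plane waves polarized along ${\rm z}$, with angle of incidence $\beta$. Unit flux per area corresponds to the amplitude $\sqrt{2\omega/\cos\beta}$, and the relevant term of ${\cal L}$ is $7\xi B^2E_{\rm z}^2$. Equation~\eqref{eq:R} gives $\sqrt R=(7\xi\omega/\cos\beta)\,|\int\dd{\rm x}\,\ee^{2i\omega{\rm x}\cos\beta}B^2|$, which is the result of \cite{GKS} for the $\parallel$ mode.

Two general formulas will be needed. First, $4T(\vec a,\vec b)=T(\vec a+\vec b,\vec a+\vec b)-T(\vec a-\vec b,\vec a-\vec b)$, and both $\vec a\pm\vec b$ carry flux $2$. Therefore
\begin{equation}
 \lambda_-\le T(\vec f,\vec f)\le\lambda_+\ \ \text{for all $\vec f$ of unit flux}\qquad\Longrightarrow\qquad \sqrt R\le\tfrac12(\lambda_+-\lambda_-)\,. \label{eq:range}
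\end{equation}
Second, for $\omega\neq\Omega$ the expansion of \Eqref{eq:L} gives
\begin{equation}
 T(\vec a,\vec b)=\xi\int\dd^3r\,\Bigl\{\bigl\langle[\vec p\cdot\vec a,\vec p\cdot\vec b]\bigr\rangle+[\vec U_p\cdot\vec V_p\,,\,\vec U_a\cdot\vec V_b+\vec U_b\cdot\vec V_a]\Bigr\}\,. \label{eq:T}
\end{equation}
This describes elastic scattering, the process studied in \cite{GKS}. Conversion to the frequency $2\Omega-\omega$ is a separate channel. It merges with the elastic one at $\omega=\Omega$, and is included in cases $(iii)$ and $(iv)$ below.

\section{Photon polarization in arbitrary laser fields} \label{sec:bounds}

For a pair of directions, let $s=|\vec n-\vec n'|/2$ and $c=|\vec n+\vec n'|/2$, so that $s^2+c^2=1$. In polar coordinates about any axis we may choose $\eps=(\vec e_\vartheta+i\vec e_\varphi)/\sqrt2$. A change of axis only changes the phases of $u$ and $v$. With $\psi=\varphi'-\varphi$,
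\begin{equation}
 \eps\cdot\eps'=\tfrac12\bigl[(\cos\vartheta\cos\vartheta'-1)\cos\psi+\sin\vartheta\sin\vartheta'+i(\cos\vartheta'-\cos\vartheta)\sin\psi\bigr]\,. \label{eq:ee}
\end{equation}
In particular $|\eps\cdot\eps'|=s^2$. Since $\bar\eps(\vec n)$ equals $\eps(-\vec n)$ up to a phase, also $|\eps\cdot\bar\eps'|=c^2$.

After inserting \Eqref{eq:UV}, the spatial integral of four fields takes the form
\begin{equation}
 I[K]=\frac{2\omega^2\Omega^2}{\pi}\int_{\vec n_1\ldots\vec n_4}\delta^{(3)}\bigl(\omega(\vec n_1-\vec n_3)-\Omega(\vec n_4-\vec n_2)\bigr)\,g(\vec n_1,\vec n_3)\,K\,\bar h(\vec n_4,\vec n_2)\,. \label{eq:I}
\end{equation}
Fix the momentum transfer $\vec q=\omega(\vec n_1-\vec n_3)$, use it as polar axis, and write $|\vec q|=2\omega s=2\Omega s'$. The directions $\vec n_1,\vec n_3$ have $\cos\vartheta=s,-s$ and a common azimuth $\varphi$. The directions $\vec n_4,\vec n_2$ have $\cos\vartheta=s',-s'$ and a common azimuth $\varphi'$. Each pair thus runs over a circle. The first circle has measure $\int_{\vec n_1,\vec n_3}\delta^{(3)}(\omega(\vec n_1-\vec n_3)-\vec q)=\pi/(\omega^3s)$, and the second $\pi/(\Omega^3s')$. For a kernel $K=\sum_jK_j(|\vec q|)\,\ee^{ij\psi}$, Fourier expansion on the circles yields
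\begin{equation}
 I[K]=2\sqrt{\omega\Omega}\int\frac{\dd^3q}{\sqrt{ss'}}\sum_jg_jK_j\bar h_j\,. \label{eq:circle}
\end{equation}
The coefficients are normalized such that $\int\dd^3q\,\phi(\vec q)\sum_j|g_j|^2=\int_{\vec n_1,\vec n_3}\phi\,|g|^2$ for every weight $\phi$, and likewise for $h$. The special case $K=1$, $h=g$, $\Omega=\omega$ gives
\begin{equation}
 \int\dd^3r\,\biggl|\frac{\omega^2}{2\pi^2}\int_{\vec n,\vec n'}g\,\ee^{i\omega(\vec n-\vec n')\cdot\vec r}\biggr|^2\le2\omega\int_{\vec n,\vec n'}\frac{|g|^2}{s}\,. \label{eq:CS}
\end{equation}
Reversing one direction in each pair shows that the same formulas hold for sums of directions, with $s$ replaced by $c$.

The central estimate, proved in the Appendix, is
\begin{equation}
 \int\dd^3r\,|\vec U|^4\le2\omega\Bigl(\int_{\vec n}|u|^2\Bigr)^2\,. \label{eq:key}
\end{equation}
It holds for $\vec V$ as well, by $\vec r\to-\vec r$. For scalar waves, i.e., with $\eps$ omitted from \Eqref{eq:UV}, the best constant is $4\omega$ \cite{Foschi}. The helicity structure halves it.

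Define $W_{ij}=U_i\bar U_j+V_i\bar V_j$ and $Z=\vec U\cdot\vec V$. Then $|W|^2\equiv\sum_{ij}|W_{ij}|^2=|\vec U|^4+|\vec V|^4+2|\vec U\cdot\bar{\vec V}|^2$. By \Eqref{eq:CS}, the integral of $|\vec U\cdot\vec V|^2+|\vec U\cdot\bar{\vec V}|^2$ is at most $2\omega\int_{\vec n,\vec n'}(s^3+c^3)|u|^2|v'|^2$, and $s^3+c^3\le1$. Together with \Eqref{eq:key} this gives
\begin{equation}
 \int\dd^3r\,\bigl(|W|^2+2|Z|^2\bigr)\le2\omega\|\vec F\|^4\,. \label{eq:W}
\end{equation}
We now treat four situations in turn.

$(i)$ {\it Elastic back-reflection.} Let $\omega\neq\Omega$. Suppose that every probe direction $\vec n_1$ and every detected direction $\vec n_3$ satisfy
\begin{equation}
 q_{\rm x}=\omega(\vec n_1-\vec n_3)\cdot\vec e_{\rm x}\ge\max(\omega,\Omega)\,. \label{eq:back}
\end{equation}
For $\omega>\Omega$, for example, the probe may fill a cone of half-angle $60^\circ$ about $\vec e_{\rm x}$ and the detector the opposite cone. The pump is unrestricted. Equation~\eqref{eq:back} implies $s,s'\ge\frac12$.

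Denote the helicity amplitudes $(u,\bar v)$ of the three fields by $a_\pm$, $b_\pm$, $p_\pm$, and set $g_{\lambda\lambda'}=a_\lambda(\vec n_1)\bar b_{\lambda'}(\vec n_3)$ and $h_{\lambda\lambda'}=p_\lambda(\vec n_4)\bar p_{\lambda'}(\vec n_2)$. With $A_\pm=(1\pm s)/2$ and $A'_\pm=(1\pm s')/2$, introduce
\begin{equation}
 z=\sqrt{A_+A'_+}\,\ee^{i\psi/2}-\sqrt{A_-A'_-}\,\ee^{-i\psi/2}\,,\qquad
 w=\sqrt{A_+A'_-}\,\ee^{i\psi/2}-\sqrt{A_-A'_+}\,\ee^{-i\psi/2}\,. \label{eq:zw}
\end{equation}
Equation~\eqref{eq:ee} gives
\begin{equation}
 \eps_1\!\cdot\eps_2=-z^2,\quad \eps_3\!\cdot\eps_4=-\bar z^2,\quad \eps_1\!\cdot\eps_4=-w^2,\quad \eps_2\!\cdot\eps_3=-\bar w^2,\quad \eps_1\!\cdot\eps_3=-s^2,\quad \eps_2\!\cdot\eps_4=-s'^2.
\end{equation}
We insert the second form of \Eqref{eq:bracket} into \Eqref{eq:T}, and conjugate the terms containing $\vec V_a$ under the real part. This yields $T=\frac\xi2\Re I[K]$ with a $4\times4$ matrix kernel made of two blocks,
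\begin{equation}
 K^{(++,--)}=11\begin{pmatrix}z^4&w^4\\ \bar w^4&\bar z^4\end{pmatrix},\qquad
 K^{(+-,-+)}=\begin{pmatrix}11y^2&-3\Sigma\\-3\Sigma&11y^2\end{pmatrix},
\end{equation}
where $y=ss'\in[\frac14,1]$ and $\Sigma=|z|^4+|w|^4+y^2$.

The Fourier coefficients of the first block vanish for $|j|>2$. Otherwise they are the rank-one matrices $11(-1)^j\,d_j(s)\,d_j(s')^{\rm T}$, with
\begin{equation}
 d_j(s)=\binom{4}{2+j}^{1/2}\bigl(A_+^{1+j/2}A_-^{1-j/2},\,A_-^{1+j/2}A_+^{1-j/2}\bigr)^{\rm T}\,.
\end{equation}
For $|j|=2,1,0$ we find $|d_j|^2=\frac18(1+6s^2+s^4)$, $\frac12(1-s^4)$ and $\frac34(1-s^2)^2$, respectively. Each is at most $s$ on $[\frac12,1]$. Indeed, the first is convex and the others decrease, so it suffices to check the end points. Every Fourier coefficient of this block therefore has norm at most $11\sqrt y$.

The second block is diagonal in the combinations $g_{\rm S,A}=(g_{+-}\pm g_{-+})/\sqrt2$, with eigenvalues $11y^2\delta_{j0}\mp3\Sigma_j$. Since $\Sigma\ge0$ and $(1-s^2)(1-s'^2)\le(1-y)^2$,
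\begin{equation}
 |\Sigma_j|\le\Sigma_0=\frac{1+3y^2}{2}+\frac{(1-s^2)(1-s'^2)}{4}\le\frac{3-2y+7y^2}{4}\le2\sqrt y\,.
\end{equation}
The last step compares a convex with a concave function, and holds at $y=\frac14$ and $y=1$. The eigenvalues are thus bounded in modulus by $11\sqrt y$ for S and by $17\sqrt y$ for A.

The factors $\sqrt y$ cancel against the denominator of \Eqref{eq:circle}. We apply the Cauchy-Schwarz inequality with the squared norm $11|g|^2+6|g_{\rm A}|^2$. As $g$ is a product of two helicity amplitudes, $|g_{\rm A}|^2\le\frac12|g|^2$, so this quantity is at most $14\rho_a(\vec n_1)\rho_b(\vec n_3)$. The same applies to $h$. Hence
\begin{equation}
 T(\vec a,\vec b)\le14\,\xi\sqrt{\omega\Omega}\;\|\vec a\|\,\|\vec b\|\,\biggl(\int_{(\vec n_4-\vec n_2)\cdot\vec e_{\rm x}\ge1}\rho_p(\vec n_4)\rho_p(\vec n_2)\biggr)^{1/2}.
\end{equation}
In the last integral $\vec n_4$ points to the right and $\vec n_2$ to the left. The integral is thus at most the product of the right- and left-moving pump powers, which is at most $P^2/4$. We conclude that
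\begin{equation}
 R\le(7\eta)^2=\Bigl(\frac{14\alpha^2P}{45m^4}\Bigr)^2\omega^3\Omega\,. \label{eq:Ri}
\end{equation}

$(ii)$ {\it Elastic scattering through any angle.} We keep $\omega\neq\Omega$ but drop \Eqref{eq:back}, so that grazing incidence is included. Let $\vec f$ have unit flux. We use $\langle|\vec p\cdot\vec f|^2\rangle=W^p_{ij}W^f_{ij}$ and $[w,w']\le7|w||w'|$ in \Eqref{eq:T}. The Cauchy-Schwarz inequality and \Eqref{eq:W} then give
\begin{equation}
 T(\vec f,\vec f)\le7\xi\int\dd^3r\,\bigl(|W^p||W^f|+2|Z_p||Z_f|\bigr)\le14\eta\,. \label{eq:upper}
\end{equation}
For a lower bound we write $[w,w']=4\Re(w\bar w')+3\Im w\Im w'$ and discard nonnegative terms. With $M_{ij}=U_{p,i}\bar V_{f,j}+U_{f,i}\bar V_{p,j}$ one has
\begin{equation}
 W^p_{ij}W^f_{ij}+2\Re(Z_p\bar Z_f)=|\vec U_p\cdot\vec U_f|^2+|\vec V_p\cdot\vec V_f|^2+M_{ij}\bar M_{ji}\,,
\end{equation}
and therefore
\begin{equation}
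 T(\vec f,\vec f)\ge4\xi\int\dd^3r\,M_{ij}\bar M_{ji}+6\xi\int\dd^3r\,\Im Z_p\Im Z_f\,. \label{eq:lower}
\end{equation}

The first integral is nonnegative by energy-momentum conservation. The part of the Maxwell stress tensor of $\vec p+\vec f$ that oscillates as $\ee^{-i(\omega+\Omega)t}$ has the components
\begin{equation}
 \Theta^{00}=\tfrac12M_{kk}\,,\qquad\Theta^{0i}=\tfrac i2\varepsilon_{ijk}M_{jk}\,,\qquad\Theta^{ij}=\tfrac12(\delta_{ij}M_{kk}-M_{ij}-M_{ji})\,,
\end{equation}
so that $\Theta^{\mu\nu}\bar\Theta_{\mu\nu}=M_{ij}\bar M_{ji}$. Its wave vectors satisfy $|\vec k|\le\omega+\Omega$, so almost every Fourier component has a timelike four-momentum. In the rest frame of such a component, conservation forces $\Theta^{0\nu}=0$, and the contraction is a sum of absolute squares. Parseval's identity gives the claim.

For the second integral, note that $\Im Z$ has the form appearing in \Eqref{eq:CS}, with $|g|\le\frac12s^2(|u||v'|+|v||u'|)\le\frac12s^2\sqrt{\rho\rho'}$. Since $s^3\le\frac12(1-\vec n\cdot\vec n')$, it follows that $\int\dd^3r\,(\Im Z)^2\le\frac14\omega\|\vec F\|^4$. Hence $T(\vec f,\vec f)\ge-\frac32\eta$, and \Eqref{eq:range} results in
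\begin{equation}
 R\le\bigl(\tfrac{31}{4}\eta\bigr)^2\,. \label{eq:Rii}
\end{equation}

$(iii)$ {\it Equal frequencies.} For $\omega=\Omega$ all fields lie in one Hilbert space, on which $\Lambda$ is a quartic form. We have $0\le{\cal L}\le\frac74\xi|\vec F^2|^2$ and $\langle|\vec F^2|^2\rangle=W_{ij}W_{ij}+2|Z|^2$. Equation~\eqref{eq:W} therefore implies
\begin{equation}
 0\le\Lambda[\vec F]\le C\|\vec F\|^4\,,\qquad C=\tfrac72\xi\omega\,. \label{eq:Lambda}
\end{equation}
A theorem of Banach \cite{Banach} states that a bounded symmetric multilinear form $Q$ on a real Hilbert space satisfies $\sup|Q(f_1,\ldots,f_n)|=\sup|Q(f,\ldots,f)|$, both suprema being over unit vectors. We apply it to the four-linear form associated with $\Lambda-\frac C2\|\cdot\|^4$, whose diagonal is bounded in modulus by $\frac C2$. Since $T(\vec a,\vec b)=6\Lambda(\vec p,\vec p,\vec a,\vec b)$, we get
\begin{equation}
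 \bigl|T(\vec a,\vec b)-C\|\vec p\|^2(\vec a,\vec b)-2C(\vec p,\vec a)(\vec p,\vec b)\bigr|\le3C\|\vec p\|^2\|\vec a\|\,\|\vec b\|\,. \label{eq:Banach}
\end{equation}
For orthogonal $\vec a,\vec b$ of unit flux, Bessel's inequality gives $2(\vec p,\vec a)(\vec p,\vec b)\le P\omega$. Thus $T\le4CP\omega$, i.e.,
\begin{equation}
 R\le(14\eta)^2=\Bigl(\frac{28\alpha^2\omega^2P}{45m^4}\Bigr)^2 \label{eq:Riii}
\end{equation}
at all scattering angles. If no pump light reaches the detector, then $(\vec p,\vec b)=0$ and the constant $14$ improves to $\frac{21}{2}$.

The same theorem bounds the total emission of a monochromatic field $\vec p$, without any division into pump and probe. The amplitude in the mode $\vec b$ is $2\Lambda(\vec p,\vec p,\vec p,\vec b)\le2CP^{3/2}\omega^{1/2}$. The rate of signal photons of frequency $\omega$ thus obeys
\begin{equation}
 \frac{\dd N}{\dd t}\le49\,\xi^2\omega^3P^3\,. \label{eq:total}
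\end{equation}

$(iv)$ {\it Arbitrary pulses.} Finally, we give up stationarity. A pulse is $\vec F=\vec U+\vec V$ with $\vec U=\int_0^\infty\frac{\dd\nu}{\sqrt{2\pi}}\vec U_\nu\ee^{-i\nu t}$ and $\vec V=\int_0^\infty\frac{\dd\nu}{\sqrt{2\pi}}\vec V_\nu\ee^{i\nu t}$. Its energy spectrum is $S(\nu)=\int_{\vec n}(|u_\nu|^2+|v_\nu|^2)$. Equations~\eqref{eq:R} and \eqref{eq:range} remain valid if $\Lambda$ is the spacetime integral of ${\cal L}$ and unit flux is replaced by unit photon number. Now $\Omega$ denotes an upper limit on the pump frequencies, and $\omega$ one on the probe and detected frequencies. The power is defined as
\begin{equation}
 P=\frac{1}{2\pi}\Bigl(\int\dd\nu\,\sqrt{S_p(\nu)}\Bigr)^2\,,
\end{equation}
the peak power of a transform-limited pulse with the spectrum of the pump.

The Fourier transforms of $\vec U^2$, $\vec V^2$ and $\vec U\cdot\vec V$ are supported in the forward light cone, the backward light cone and the spacelike region, respectively. These overlap only in a set of measure zero. Only those terms of ${\cal L}$ that are invariant under $(\vec U,\vec V)\to(\ee^{-i\phi}\vec U,\ee^{i\phi}\vec V)$ therefore survive integration, and we may replace ${\cal L}$ by its average over $\phi$. This average lies between $0$ and
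\begin{equation}
 \tfrac74\xi\bigl(|\vec U|^4+|\vec V|^4+4|\vec U|^2|\vec V|^2\bigr)\le C'J^2\,,\qquad J\equiv|\vec U|^2+|\vec V|^2\,,\qquad C'=\tfrac{21}{8}\xi\,.
\end{equation}
Equation~\eqref{eq:Banach} can now be used at each spacetime point, with $(\vec U,\vec V)\in\mathbb{R}^{12}$. It shows that the integrand of $T(\vec f,\vec f)$ lies between $-2C'J_pJ_f$ and $6C'J_pJ_f$.

We perform the time integral of $J_pJ_f$, and apply H\"older's inequality and \Eqref{eq:key} to the four spectral components. This gives
\begin{equation}
 \int\dd^4x\,J_pJ_f\le\frac{2\sqrt{\omega\Omega}}{2\pi}\int\dd\nu_1\dd\nu_2\sqrt{S_p(\nu_1)S_p(\nu_2)}\int\dd\nu\sqrt{S_f(\nu)S_f(\nu+\nu_1-\nu_2)}\le\frac{2\eta}{\xi}\,,
\end{equation}
because the innermost integral is at most $\int\dd\nu\,S_f\le\omega$. By \Eqref{eq:range},
\begin{equation}
 R\le(21\eta)^2\,. \label{eq:Riv}
\end{equation}
This covers several colors, chirps, moving foci and all frequency-converting channels linear in the probe.

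\section{Results and Discussion} \label{sec:results}

Two explicit settings show how closely these bounds can be approached.

$(a)$ Take two Gaussian beams of frequency $\omega$ with a common focus and waist $w_0$. One moves along $\vec e_{\rm x}$ and is polarized along ${\rm y}$. The other moves along $-\vec e_{\rm x}$ and is polarized along ${\rm z}$. To be precise, we mean the exact fields \eqref{eq:UV} with Gaussian angular amplitudes of width $\theta=2/(\omega w_0)$, cut off outside fixed narrow cones. For $\theta\to0$ they reduce to the paraxial beams
\begin{equation}
 E_{\rm y}=\sqrt2\Re\bigl[{\cal A}_{\rm R}\,\chi\,\ee^{i\omega({\rm x}-t)}\bigr]\,,\qquad
 E_{\rm z}=\sqrt2\Re\bigl[{\cal A}_{\rm L}\,\bar\chi\,\ee^{-i\omega({\rm x}+t)}\bigr]\,.
\end{equation}
Here $|{\cal A}_{\rm R,L}|^2$ are the powers, and $\chi$ is the fundamental mode, normalized in the transverse plane. With the Rayleigh range ${\rm x}_R=\omega w_0^2/2$,
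\begin{equation}
 \int\dd^3r\,|\chi|^4=\int\frac{\dd{\rm x}}{\pi w_0^2(1+{\rm x}^2/{\rm x}_R^2)}=\frac\omega2\,. \label{eq:overlap}
\end{equation}
The waist drops out because a lower intensity is compensated by a longer interaction region (cf.\ \cite{Arakcheev}).

For these fields $\vec E^2=\vec B^2$ and $\vec E\cdot\vec B=2E_{\rm y}E_{\rm z}$, so ${\cal L}=28\xi E_{\rm y}^2E_{\rm z}^2$. The terms proportional to $\ee^{\pm4i\omega{\rm x}}$ integrate to zero as $\theta\to0$, which leaves
\begin{equation}
 \Lambda=14\,\xi\omega\,|{\cal A}_{\rm R}|^2|{\cal A}_{\rm L}|^2\,.
\end{equation}
At equal powers this saturates Eqs.~\eqref{eq:Lambda} and \eqref{eq:total}. Now set ${\cal A}_{\rm R}=\sqrt{P/2}+a$ and ${\cal A}_{\rm L}=\sqrt{P/2}+b$. The term bilinear in the probe amplitude $a$ and the reflected amplitude $b$ is $2T$, with
\begin{equation}
 T=7\,\xi\omega P\,\bigl[\Re(a\bar b)+\Re(ab)\bigr]\,. \label{eq:TGauss}
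\end{equation}
For $a=b=\sqrt\omega$ we obtain $T=14\eta$. The right-hand side of \Eqref{eq:Riii} is thus the exact supremum of $R$.

The first term of \Eqref{eq:TGauss} is Bragg reflection off the standing wave, and the second is phase conjugation. If the probe is detuned, the time average retains only the part of $T$ that is invariant under a common phase shift of $a$ and $b$. At fixed $\theta$ this part depends continuously on the probe frequency. Letting $\omega\to\Omega$ and then $\theta\to0$ gives $T\to7\eta$, while \Eqref{eq:back} is satisfied. Hence the constant in \Eqref{eq:Ri} is optimal, and the constant $\frac{31}{4}$ in \Eqref{eq:Rii} exceeds the optimal one by less than $11\%$.

$(b)$ In setting $(a)$ the signal travels along with one of the pump beams. It has to be identified by its frequency or interferometrically. A fixed fraction of it survives if we insist on geometric separation, which can be arranged with masks in the spirit of dark-field schemes \cite{KM}.

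Let $\omega=\Omega$. Multiply the angular amplitudes of both pump beams by $\mu_+$, and those of the probe and the detected mode by $\mu_-$, where
\begin{equation}
 \mu_\pm=\tfrac{1}{\sqrt2}\bigl[1\pm{\rm sgn}\cos(\omega\ell n_{\rm y})\bigr]=\sum_j(\pm1)^j\gamma_j\,\ee^{ij\omega\ell n_{\rm y}}\,.
\end{equation}
Pump, probe and detector then occupy mutually disjoint sets of directions. The nonzero coefficients obey $\gamma_0^2=\frac12$ and $\gamma_j^2=2/(\pi j)^2$ for odd $j$. Each beam splits into copies displaced by multiples of $\ell$ along ${\rm y}$. For $\ell\to\infty$ the powers are unchanged and different copies cease to overlap. Equation~\eqref{eq:TGauss} is then multiplied by $\sum_j\gamma_j^4=\frac14+\frac1{12}=\frac13$. A detector that receives no laser light can therefore collect at least one ninth of the absolute maximum \eqref{eq:Riii} in this limit.

\begin{table}
\caption{The constant $\kappa$ of \Eqref{eq:main}. The last entry follows from setting $(a)$ with a long probe pulse centered on a still longer pump pulse.}
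\label{tab}
\begin{ruledtabular}
\begin{tabular}{llcc}
 & Situation & Upper bound & Approached explicitly\\ \hline
$(i)$ & $\omega\neq\Omega$, elastic back-reflection & $7$ & $7$ \ ($\omega\to\Omega$)\\
$(ii)$ & $\omega\neq\Omega$, elastic, any angle & $31/4$ & $7$ \ ($\omega\to\Omega$)\\
$(iii)$ & $\omega=\Omega$, any angle & $14$ & $14$\\
 & $\omega=\Omega$, no laser light on the detector & $21/2$ & $14/3$\\
$(iv)$ & arbitrary pulses, all channels & $21$ & $14$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} collects the results. In laboratory units,
\begin{equation}
 \eta^2=2.03\cdot10^{-20}\,\Bigl(\frac{P}{\rm PW}\Bigr)^2\Bigl(\frac{\omega}{\rm eV}\Bigr)^3\Bigl(\frac{\Omega}{\rm eV}\Bigr)\,.
\end{equation}
The estimate of \cite{GKS} assumes a pump of $150\,{\rm J}$ in $150\,{\rm fs}$ at $1030\,{\rm nm}$, i.e., $P=1\,{\rm PW}$, and $1.61\cdot10^{19}$ probe photons at $800\,{\rm nm}$. Its best value is $R=9.94\cdot10^{-19}$, or 16 photons per shot. Treating the pump envelope as constant, as is done there, \Eqref{eq:Rii} gives
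\begin{equation}
 R\le5.5\cdot10^{-18}\,,
\end{equation}
or about 88 photons per shot. No spatial shaping of these two beams can raise the elastic signal above that estimate by more than a factor of about $5.5$. In particular, the divergence of the one-dimensional formula at grazing incidence \cite{GKS2} cannot be exploited at finite power. If the probe is instead tuned to the pump, the supremum is $R=8.4\cdot10^{-18}$, and setting $(b)$ approaches $9.3\cdot10^{-19}$. Unlike the static estimate, these values refer to solutions of Maxwell's equations.

Reference~\cite{VKSZ} uses a $40\,{\rm J}$ pump and a $20\,{\rm J}$ probe, both at $800\,{\rm nm}$ and $20\,{\rm fs}$ long (FWHM), so that $P=1.9\,{\rm PW}$. Its optimized dipole pump yields $7.2$ photons in a $10^\circ\times10^\circ$ backward detector. Neglecting the bandwidth in $\omega$ and $\Omega$, \Eqref{eq:Riv} caps the signal linear in the probe at $1.5\cdot10^4$ photons. The same reference finds $289$ photons for the total self-emission of the dipole pulse. Integrating \Eqref{eq:total} over the pulse envelope, which is an estimate rather than a bound, gives $1.9\cdot10^3$.

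Short pulses remain well below the limit in setting $(a)$, because the Rayleigh range has to fit into the pulse. Give all four paraxial waves the intensity envelope $\ee^{-(t\mp{\rm x})^2/\tau^2}$, and let $P$ be the peak power. The time integral then inserts the weight $\ee^{-2{\rm x}^2/\tau^2}/\sqrt2$ into \Eqref{eq:overlap}. This multiplies $T$ by $\ee^{\zeta^2}{\rm erfc}(\zeta)/\sqrt2$, where $\zeta=\sqrt2\,{\rm x}_R/\tau$. For a waist of two wavelengths, the factor is $0.38$ for $150\,{\rm fs}$ (FWHM) at $1030\,{\rm nm}$, and $0.10$ for $20\,{\rm fs}$ at $800\,{\rm nm}$.

\section{Conclusions and Outlook} \label{sec:concl}

We have determined how far quantum reflection can be enhanced by shaping the laser fields. At fixed power and frequencies, the reflection coefficient has a ceiling of the form \eqref{eq:main}. Its constant is known exactly for elastic back-reflection and for equal frequencies, and so is the largest emission rate of a monochromatic field. In all three cases the supremum is approached by two weakly focused, cross-polarized, counter-propagating Gaussian beams. No tighter focusing and no multi-beam arrangement can surpass it. This includes the dipole wave, although it has the largest focal field.

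Three constants in Table~\ref{tab} are only bracketed, and we have not found the exact maximum at a fixed frequency ratio $\omega/\Omega\neq1$. The most useful next step would be to find the optimum for a prescribed short pulse together with a dark detector, where tight focusing should regain an advantage. Our bounds concern a single passage through freely propagating fields. They do not restrict the buildup of the signal in resonators \cite{Arakcheev,Mehdi}, or fields bound to matter.

\appendix

\section{Proof of the quartic inequality} \label{sec:appendix}

We show that
\begin{equation}
 \int\dd^3r\,|\vec U\cdot\vec U|^2\le2\omega\int_{\vec n,\vec n'}(1-\vec n\cdot\vec n')\,|u|^2|u'|^2\le2\omega\|u\|^4\,, \label{eq:A1}
\end{equation}
where $\|u\|^2=\int_{\vec n}|u|^2$. The second step drops the term $-2\omega|\int_{\vec n}\vec n|u|^2|^2$.

Equation~\eqref{eq:A1} implies \Eqref{eq:key}. Indeed, $\bar{\vec U}$ has the same form as $\vec U$, with an amplitude of modulus $|u(-\vec n)|$. Hence $\vec U_1=\Re\vec U$ and $\vec U_2=\Im\vec U$ have this form too, and $\|u_1\|^2+\|u_2\|^2=\|u\|^2$. Since $|\vec U|^2=\vec U_1\cdot\vec U_1+\vec U_2\cdot\vec U_2$, the triangle inequality in $L^2(\mathbb{R}^3)$ gives \Eqref{eq:key}.

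The left-hand side of \Eqref{eq:A1} equals $I[K]$ with $\Omega=\omega$, $g=h=u\bar u'$ and $K=(\eps_1\cdot\eps_2)(\bar\eps_3\cdot\bar\eps_4)$. On the support of the $\delta$ function, the quantities
\begin{equation}
 s=\tfrac12|\vec n_1-\vec n_3|\,,\qquad\tilde s=\tfrac12|\vec n_1-\vec n_4|\,,\qquad\tilde c=\tfrac12|\vec n_1+\vec n_2|
\end{equation}
satisfy $s^2+\tilde s^2+\tilde c^2=1$ \cite{Foschi}. The exchange $\vec n_3\leftrightarrow\vec n_4$ swaps $s$ and $\tilde s$ and leaves the integrand invariant. Therefore
\begin{equation}
 I[K]=2I[K']+2I[D]\,,\qquad K'=\frac{s^2}{s^2+\tilde s^2}K-D\,, \label{eq:split}
\end{equation}
for any kernel $D$. We choose
\begin{equation}
 D=\tfrac85\,\tilde c^6s^2\,(1-4s^2)_+\,\Phi\,,
\end{equation}
where $(\cdot)_+$ is the positive part and $\Phi$ is the phase factor of $(\eps_1\cdot\bar\eps_3)(\eps_2\cdot\bar\eps_4)$. This subtraction removes a positive zeroth Fourier coefficient at small $s$, which would otherwise spoil the constant.

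We evaluate $I[K']$ with \Eqref{eq:circle}. On the circles $s'=s$, and $K=z^4$ with $z=A_+\ee^{i\psi/2}-A_-\ee^{-i\psi/2}$. Moreover $s^2+\tilde s^2=|z|^2$, $\tilde c^2=(1-s^2)\cos^2\frac\psi2$ and $\Phi=1$. Thus
\begin{equation}
 K'=s^2\Bigl[\frac{z^3}{\bar z}-\frac85\,G\cos^6\frac\psi2\Bigr]\,,\qquad G=(1-s^2)^3(1-4s^2)_+\,.
\end{equation}
Set $\delta=\frac{1-s}{1+s}$ and $\sigma=1-\delta^2=\frac{4s}{(1+s)^2}$. Expanding the denominator in a geometric series gives
\begin{align}
 \frac{z^3}{\bar z}&=A_+^2\,\ee^{2i\psi}\,\frac{(1-\delta\ee^{-i\psi})^3}{1-\delta\ee^{i\psi}}\nonumber\\
 &=-A_+^2\delta^3\ee^{-i\psi}+\Bigl(\frac{1+s^2}{2}-s\sigma\Bigr)-A_+^2\delta(3-3\delta^2+\delta^4)\,\ee^{i\psi}+s\sigma^2\sum_{j\ge2}\delta^{j-2}\ee^{ij\psi}\,.
\end{align}
The Fourier coefficients of $\frac85\cos^6\frac\psi2$ are nonnegative, and its mean is $\frac12$. All Fourier coefficients of $K'$ are therefore at most $s^3\sigma^2$, provided that
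\begin{equation}
 1+s^2-G\le2s\sigma(1+\sigma)\,. \label{eq:c1}
\end{equation}
Given this, \Eqref{eq:circle} yields $I[K']\le2\omega\int_{\vec n,\vec n'}s^2\sigma^2|u|^2|u'|^2$.

In $I[D]$ we take absolute values and group the directions as $(\vec n_1,\vec n_2)$ and $(\vec n_3,\vec n_4)$, using the version of \Eqref{eq:circle} for sums. On these circles $\tilde c$ is fixed, and $s=r|\sin\frac\psi2|$ with $r=\frac12|\vec n_1-\vec n_2|=\sqrt{1-\tilde c^2}$. The Fourier coefficients of $|D|$ are bounded by its mean $\frac45\tilde c^6r^2H(r)$, where
\begin{equation}
 H(r)=\int_0^{2\pi}\frac{\dd\psi}{\pi}\,\sin^2\frac\psi2\,\Bigl(1-4r^2\sin^2\frac\psi2\Bigr)_+\,.
\end{equation}
For $r\le\frac12$ we have $H=1-3r^2$. Since $H$ decreases, $H\le\frac14$ for $r\ge\frac12$. Dividing by $\tilde c$ and renaming $r$ as $s$, we obtain $|I[D]|\le2\omega\int_{\vec n,\vec n'}s^2\Delta\,|u|^2|u'|^2$, with $\Delta=\frac45(1-s^2)^{5/2}H(s)$.

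As $2s^2=1-\vec n\cdot\vec n'$, \Eqref{eq:A1} follows from \Eqref{eq:split} if, in addition to \Eqref{eq:c1},
\begin{equation}
 \Delta\le1-\sigma^2=\frac{(1-s)^2(1+6s+s^2)}{(1+s)^4}\,. \label{eq:c2}
\end{equation}
It remains to verify these two inequalities for $0\le s\le1$.

{\it Equation~\eqref{eq:c1}.} For $s\ge\frac12$ we have $G=0$, $(1+s^2)/2s\le\frac54$ and $\sigma\ge\frac89$, so that $\sigma(1+\sigma)\ge\frac{136}{81}>\frac54$. For $s\le\frac12$ we use $G\ge(1-3s^2)(1-4s^2)$, which bounds the left-hand side by $8s^2-12s^4$. It then suffices that $(1-\frac32s^2)(1+s)^2\le1+\sigma$. Here the left-hand side is at most $1+s(2-\frac s2)$. The claim follows because $(2-\frac s2)(1+s)^2$ increases on $[0,\frac12]$ to the value $\frac{63}{16}<4$.

{\it Equation~\eqref{eq:c2}.} For $s\ge\frac12$ we have $\Delta\le\frac15(1-s^2)^{5/2}$ and $\delta\le\frac13$, so that
\begin{equation}
 1-\sigma^2=\delta^2(2-\delta^2)\ge\frac{17}{9}\,\frac{(1-s^2)^2}{(1+s)^4}\,.
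\end{equation}
We thus need $\sqrt{1-s^2}\,(1+s)^4\le\frac{85}{9}$. The left-hand side is largest at $s=\frac45$, where it is below $6.3$. For $s\le\frac12$ we use $\Delta\le\frac45(1-s^2)^2(1-3s^2)$. It then suffices that
\begin{equation}
 5(1+6s+s^2)-4(1+s)^6(1-3s^2)=1+6s-43s^2-8s^3+120s^4+216s^5+176s^6+72s^7+12s^8
\end{equation}
be nonnegative. The inequality of arithmetic and geometric means gives
\begin{equation}
 1+120s^4\ge21s^2\,,\qquad\tfrac12s+32s^5\ge8s^3\,,\qquad\tfrac{11}{2}s+184s^5\ge4\bigl[(\tfrac{11}{6})^3\,184\bigr]^{1/4}s^2\ge23s^2\,.
\end{equation}
Their sum shows that the polynomial is nonnegative, which completes the proof.

\end{document}
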